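\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{notation}[thm]{Notation}
\newcommand{\sub}[1]{\medskip\refstepcounter{thm}\noindent\textbf{\thethm. #1.}\ }
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\HP}{\mathbb{H}P}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\tA}{\tilde A}
\newcommand{\ot}{\otimes}

\title[Inertia groups and circle actions]{Inertia groups of projective spaces and circle actions on exotic spheres in all large dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Farrell--Jones construction of exotic complex hyperbolic manifolds uses homotopy spheres outside the inertia group of $\CP^m$. We prove that such spheres exist for every sufficiently large $m$, and likewise for $\HP^m$. We also show that every large odd dimension contains a homotopy sphere which bounds no parallelizable manifold and has a free smooth $S^1$-action, with an analogue for $S^3$, and that every large even dimension contains one with no semifree circle action. The common source is a family of stable homotopy classes whose products with $\alpha_1$ are non-zero. These lie at primes comparable to the fifth root of the dimension.
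\end{abstract}
\maketitle

\section{Introduction}

A closed negatively curved manifold of dimension at least five is determined by its fundamental group up to homeomorphism, but not always up to diffeomorphism. Farrell and Jones \cite{FJ89} showed this by adding exotic spheres to real hyperbolic manifolds. For a complex hyperbolic manifold, the connected sum changes the smooth structure of a suitable finite cover whenever it changes that of the compact dual $\CP^m$ \cite{FJ94}. In the quaternionic case this role is played by $\HP^m$ \cite{AF04}. One therefore wants to know which exotic spheres a projective space absorbs. Basu and Biswas \cite{BB26} put this problem, together with that of free actions on exotic spheres, in the form of four questions about stable cohomotopy. In this paper we find the classes they ask for in all sufficiently large dimensions.

\sub{The inertia groups}
Let $\Theta_n$ be the group of homotopy $n$-spheres. The inertia group $I(M)$ of a closed $n$-manifold consists of those $\Sigma$ for which $M\#\Sigma$ is diffeomorphic to $M$. The concordance inertia group $I_c(M)$ is the kernel of the map $\Theta_n\to[M,\Top/O]$ induced by the collapse $M\to S^n$ \cite{KS77}. One has $I(\CP^m)=I_c(\CP^m)$ \cite{Kas15}.

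Farrell and Jones found spheres outside $I(\CP^m)$ for $m\equiv1\pmod 4$, $m>1$. Using $EO$-theory, Basu and Biswas treated $m\equiv 5,10,20\pmod{36}$, certain multiples of $p^2-p-1$ for primes $p\geq5$, and corresponding dimensions for $\HP^m$. Spheres inside these inertia groups are constructed in \cite{BK18,BK22}. Below, $c$ denotes a positive absolute constant.

\begin{thma}[Theorem \ref{inertia}]
Let $m$ be sufficiently large.\\
a) The groups $\Theta_{2m}/I(\CP^m)$ and $\Theta_{4m}/I_c(\HP^m)$ have order at least $\exp(cm^{1/5})$.\\
b) Given $\epsilon>0$, every closed complex hyperbolic manifold of complex dimension $m$ has a finite cover $N$ such that the manifolds $N\#\Sigma$ represent at least $\exp(cm^{1/5})$ diffeomorphism types, each with a metric of curvature in $[-4-\epsilon,-1+\epsilon]$.
\end{thma}

Part a) asks for more than the non-vanishing of $\Theta_{2m}$, which is studied in \cite{WX17,BMQ23}. It also asks for more than an exotic smoothing of $\CP^m$, which Hou, Kong and Xu \cite{HKX26} construct for a set of $m$ of density one. An exotic sphere may be absorbed, and an exotic smoothing may come from a lower cell.

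\sub{Smooth actions}
A homotopy sphere is \emph{very exotic} if it bounds no parallelizable manifold. The study of free actions on homotopy spheres goes back to Hsiang \cite{Hsi66} and Brumfiel \cite{Bru69}. Periodic families of very exotic spheres with free actions were obtained by Bauer and Quigley \cite{BQ26} and in \cite{BB26}. These occupy certain congruence classes of dimensions.

\begin{thmb}[Theorem \ref{free}]
For all sufficiently large $m$, at least $\exp(cm^{1/5})$ very exotic spheres of dimension $2m+1$ have free smooth $S^1$-actions, and at least $\exp(cm^{1/5})$ very exotic spheres of dimension $4m+3$ have free smooth $S^3$-actions.
\end{thmb}

In even dimensions the same classes obstruct symmetry. Recall that an action is semifree if it is free away from its fixed points.

\begin{thmc}[Theorem \ref{semifree}]
For every sufficiently large even $n$, some homotopy $n$-sphere has no non-trivial smooth semifree circle action. More precisely, for every non-trivial smooth circle action on this sphere, the least common multiple of the orders of the finite isotropy groups is at least $\exp(cn^{1/5})$.
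\end{thmc}

Restrictions of this kind for particular spheres are due to Schultz \cite{Sch75}. We do not settle his question \cite{Sch85} of whether every homotopy sphere has some circle action. Nor do we compute the inertia groups, or the dimension from which our theorems hold.

\sub{Products with $\alpha_1$}
The three theorems follow from the action of the Steenrod operation $P^1$ on projective spaces and the following result.

\begin{thmd}[Theorem \ref{primes}]
Let $m$ be sufficiently large and $P=(200m)^{1/5}$. For at least $cP/\log P$ primes $p\in(P,2P]$, each of the stable stems $\pi^s_{2m}$ and $\pi^s_{2m-2p+2}$ contains an element $\xi$ of order $p$ such that $\alpha_1\xi$ is not in the image of the $J$-homomorphism.
\end{thmd}

We let the prime vary with the dimension, as \cite{BB26} does with powers of $\beta_1$. To reach every dimension we need a family which fills a positive proportion of the even stems near $p^5$. We build it from four homotopy classes of the spectrum $S/(p,v_1^{p-1})$. Three of them are classical: $v_1$, Oka's class $v_2^p$, and $\beta_{p/p-1}$. The fourth, $W$, is constructed here. It is modelled on Cohen's classes $h_0b_j$ \cite{Coh81}, with $b_{2,1}$ in place of $b_j$. Its survival rests on an Adams--Novikov differential which we derive by the extended power method of Toda \cite{Tod68} and Bruner \cite{BMMS86}.

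The products are detected using the complexes $C^{[j]}$ which occur in \cite{BB26}, a May filtration in the style of \cite[\S6.3]{Rav04}, and the periodic resolution behind Ravenel's method of descent \cite[Ch.~7]{Rav04}. Whether a given stem is reached depends on three base $p$ digits. We control these with exponential sums over primes, as is done for binomial coefficients in \cite{GR96}.

\begin{notation}
\begin{itemize}
\item In \S\S2--4, $p$ is a sufficiently large prime and $q=2p-2$.
\item $B$ denotes a positive integer independent of $p$, which may grow from one occurrence to the next. The prime is large compared with all of these.
\item Internal degrees are divided by $q$, so that $|v_i|=|t_i|=1+p+\dots+p^{i-1}$. We write $H^{s,J}(M)=\mathrm{Ext}^{s,qJ}_{BP_*BP}(BP_*,M)$.
\item The \emph{weight} of a class in $H^{s,J}$ is the residue of $J$ modulo $p+1$.
\item $d$ is the cobar differential. The first possible Adams--Novikov differential $d_{2p-1}$ is written $\delta$. It has bidegree $(2p-1,1)$.
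\item $\doteq$ means equality up to a unit of $\F_p$.
\end{itemize}
\end{notation}

\sub{Organization}
In \S2 we filter the cobar complex, and in \S3 we use the filtration to detect products. The class $W$ is constructed in \S4. Theorem D is proved in \S5, and the geometric consequences are drawn in \S6.

\section{A filtration spectral sequence}

\sub{The basic cochains}
Put $A_r=BP_*/(p,v_1^r)$, $A=A_{p-1}$ and $R=S/(p,v_1^{p-1})$. Oka proved that $R$ has a unital multiplication \cite{Oka79} and that $V=v_2^p\in H^0(A)$ is a permanent cycle \cite{Oka75}.

Write $\phi(a_1,\dots,a_k)=((\sum a_i)^p-\sum a_i^p)/p$ and $\mathbf b_j=\phi(t_1^{p^j}\ot1,1\ot t_1^{p^j})$. The classes of $t_1^{p^j}$ and $\mathbf b_j$ are $h_j$ and $b_j$. Put
\[e=\phi(v_2,v_1t_1^p)/v_1=v_2^{p-1}t_1^p+\cdots.\]
We use the following formulas modulo $p$ \cite[\S4.3]{Rav04}:
\begin{equation}\label{form}
\begin{aligned}
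dv_2&=v_1t_1^p-v_1^pt_1,\\
dv_3&\equiv v_2t_1^{p^2}-v_2^pt_1+v_1t_2^p-v_1^2e \pmod{v_1^p},\\
dv_4&\equiv v_3t_1^{p^3}+v_2t_2^{p^2}-t_1\eta_R(v_3)^p-v_2^{p^2}t_2\pmod{v_1},\\
dt_2&=-t_1\ot t_1^p+v_1\mathbf b_0,\\
dt_3&=-t_1\ot t_2^p-t_2\ot t_1^{p^2}+v_2\mathbf b_1+v_1\mathbf x .
\end{aligned}
\end{equation}
Here $\mathbf x\equiv\phi(t_2\ot1,t_1\ot t_1^p,1\ot t_2,-v_1\mathbf b_0)$ modulo $v_1^p$. From $d^2t_3=0$ we get
\begin{equation}\label{dx}
d\mathbf x=\mathbf b_0\ot t_1^{p^2}-t_1^p\ot\mathbf b_1 .
\end{equation}
The cocycle identity for $\phi$ gives
\begin{equation}\label{de}
de=v_1^{p-1}(\mathbf b_1+v_1\gamma),
\end{equation}
where the cochain $\gamma$ vanishes when $t_1=0$. In particular $e\in H^{1,p^2+p-1}(A)$. Next let
\[\zeta=v_2^pt_2+v_2(t_2^p-t_1^{p^2+p})-v_3t_1^p,\]
which is $v_2^{p+1}$ times the cochain $\zeta_2$ of \cite{MRW77}. Over $A$, \eqref{form} gives
\begin{equation}\label{dzeta}
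d\zeta=v_1\big(t_1^p\ot t_2^p-t_2^p\ot t_1^p-t_1^p\ot t_1^{p^2+p}+v_2^p\mathbf b_0\big)+v_1^2e\ot t_1^p .
\end{equation}
So $Z=\zeta^p$ is a cocycle over $A_p$. Let $w$ be its mod $p$ Bockstein. We regard these as classes
\[Z\in H^{1,p(p+1)^2}(A),\qquad w\in H^{2,p(p+1)^2}(A).\]

Let $C^{[j]}\subset BP_*BP/p$ be the comodule with basis $1,t_1,\dots,t_1^j$, and put $Y=C^{[p-1]}$. We write $\iota$ for the map on cohomology induced by the inclusion of $1$. The usual May spectral sequence for $A\ot Y$ contains neither $h_0$ nor $b_0$. Its only generators of positive cohomological degree and degree less than $p^2$ are $h_1$ and $h_{2,0}$. Hence
\begin{equation}\label{line}
H^{s,J}(A\ot Y)=0\quad\text{for } s>2+2J/p^2 .
\end{equation}
The cochain
\[\kappa=(t_2-t_1^{p+1})\ot1-t_1^p\ot t_1-v_1\mathbf b_0\]
is a $1$-cocycle with coefficients in $Y$, since it is a coboundary with coefficients in $BP_*BP/p$. Modulo $v_1$ it has coefficients in $C^{[1]}$.

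\sub{The filtration}
For $r\leq p-1$, put $u=v_1/v_2$, $\tilde v_i=v_i/v_2$, and
\[\tA_r=\F_p[u,v_2,\tilde v_3,\tilde v_4,\dots]/(u^r)\subset v_2^{-1}A_r,\qquad \tA=\tA_{p-1}.\]
This is a comodule algebra, because $\eta_R(v_2)=v_2(1+ut_1^p)$ and the ideals $(p,v_1,\dots,v_i)$ are invariant. The ideal $(u)$ is invariant, $u$ has degree $-p$ and weight $1$, and each $u^i\tA/u^{i+1}\tA$ is a shift of $\tA_1$. In degrees $J\leq2p^3$, multiplication by $V^4$ clears all denominators. Therefore
\begin{equation}\label{sand}
V^4\text{ kills the kernel of }H^{s,J}(A\ot Y)\to H^{s,J}(\tA\ot Y)\quad\text{for }J\le 2p^3 .
\end{equation}

We work in degrees $J<p^4/2$, so that only $v_i,t_i$ with $i\leq4$ occur. Define an increasing filtration $f$ on monomial cochains by adding the following values, where $\sigma(a)$ is the sum of the base $p$ digits of $a$:
\[f(v_2)=0,\quad f(u)=-2p,\quad f(\tilde v_3)=1,\quad f(t_1^{a+p^2b})=a+b\ \ (0\le a<p^2),\]
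\[f(t_2^a)=(p+2)\sigma(a),\qquad f(t_3^a)=(p^2+1)\sigma(a).\]
Take $f(t_4)$ to be very large. Take $f(\tilde v_4)=p+2$ when $r=1$, and very large when $r>1$.

By \eqref{form} this is a multiplicative filtration of the cobar complex. In the associated graded object the $t_i$ are primitive and $u,v_2$ are invariant. The class $\tilde v_3$ is translated by $t_1^{p^2}-v_2^{p-1}t_1$. Thus it cancels the generators coming from $t_1^{p^j}$, $j\geq2$, and identifies $h_2$ with $v_2^{p-1}h_0$. When $r=1$, $\tilde v_4$ cancels $t_2^{p^2}$ in the same way.

Write $x=b_{2,0}$. The spectral sequence for $\tA_1\ot C^{[j]}$, $1\le j\le p-1$, has
\begin{equation}\label{E1}
E_1=\F_p[v_2]\ot K_j\ot E(h_1,h_{2,0},h_{2,1},h_{3,0},h_{3,1},h_{4,0})\ot\F_p[b_1,x,b_{2,1},b_{3,0}].
\end{equation}
Here $K_j$ is the cohomology of $\F_p[t_1]/(t_1^p)$ with coefficients in $C^{[j]}$. Thus $K_{p-1}=\F_p$. For $j<p-1$, $K_j$ is free over $\F_p[b_0]$ on $1$ and a class in bidegree $(1,j+1)$. The generators $b_1,h_{3,0}$ have weight $1$. The generators $b_0,h_1,h_{3,1},b_{3,0}$ have weight $-1$. The other named generators have weight $0$.

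\begin{lemma}\label{vanish}
Suppose either that $j=p-1$ and $s\leq2p$, or that $p/4\leq j\leq3p/4$ and $s\leq p/10$. Let $J\leq p^4/4$ have weight $a$ with $1\leq a\leq p/10$. Then $H^{s,J}(\tA_1\ot C^{[j]})$ is killed by $v_2^N$, where $N=64(s+1)^2$. If $j=p-1$, $s=2p$ and $J<p^3+Bp^2$, one may take $N=64$.
\end{lemma}

\begin{proof}
The bounds on $j$ and $s$ exclude the odd classes of $K_j$ from weight $a$. Every remaining monomial of weight $a$ contains $b_1$ or $h_{3,0}$. (For $j=p-1$, note that there is no $b_0$ and that the exponent of $b_{3,0}$ is less than $p/2$.)

We have $d_1h_{3,0}=v_2b_1$, and $d_1h_{2,0}$, $d_1h_{2,1}$ are multiples of $h_0$, which kills $1\in K_j$. The other generators have $d_1=0$, by their filtrations. Hence $E_2$ is killed by $v_2$ in weight $a$, so multiplication by $v_2$ strictly lowers the filtration of every non-zero class.

For fixed $s$ and weight, the filtration of a monomial is determined by its exterior part and the exponents of $b_0$ and $b_{3,0}$. So it takes at most $N$ values. In the last case $b_0$ is absent, and $b_{3,0}$ cannot occur for reasons of degree.
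\end{proof}

\sub{The spectral sequence for $\tA\ot Y$}
Consider bidegrees in which either $J<p^3/2$, or $s\geq2p-2$ and $J<3p^3/2$. No generator of degree $\geq p^3$ occurs in these bidegrees or the adjacent ones. Now $d_1h_{3,0}=v_2(b_1+ux)$, so
\begin{equation}\label{E2}
E_2=E(h_1,h_{2,0},h_{2,1})\ot\F_p[u,v_2,b_1,x]/\big(u^{p-1},\,v_2(b_1+ux)\big).
\end{equation}
Thus $v_2^2E_2$ has a basis of monomials $\mu=u^iv_2^tx^Nh$, where $t\geq2$ and $h$ is an exterior monomial.

\begin{lemma}\label{defect}
If $h_1$ does not divide $h$, then $\mu$ is a $d_r$-cycle for $r<p$, and
\[d_p\mu=(t-i+N+\varepsilon)\,uh_1\mu ,\]
where $\varepsilon=1$ if $h_{2,1}$ divides $h$ and $\varepsilon=0$ otherwise.
\end{lemma}

\begin{proof}
The spectral sequence is a module over that for $\tA$. By \eqref{form}, \eqref{dx} and \eqref{dzeta}, the classes $v_2,u,x,\zeta$ reach $E_p$ there, with
\[d_pv_2=uh_1v_2,\qquad d_pu=-u^2h_1,\qquad d_px=-h_1b_1,\qquad d_p\zeta=2v_1h_1h_{2,1}.\]
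The leading term of $\zeta$ is $v_2h_{2,1}+v_2^ph_{2,0}$, and the cocycle $\kappa$ has leading term $h_{2,0}$. Apply the Leibniz rule to multiples of $1$ and $\kappa$, using $v_2b_1=-v_2ux$.
\end{proof}

\begin{prop}\label{rank}
Let $J\leq p^3+Bp^2$ and $J\equiv a\pmod{p^2+p}$, with $0\leq a\leq B$.\\
a) The monomial $u^{a+1}v_2^th_1x^p$ of degree $J$ is not a boundary in the spectral sequence.\\
b) There is a bounded $B'$ such that $V^{B'}H^{2p+1,J}(A\ot Y)$ has dimension at most one.
\end{prop}

\begin{proof}
We omit powers of $v_2$ and measure filtration relative to $u^ax^p$. The basis monomials with $s=2p+1$ are
\[u^ah_{2,0}x^p,\qquad u^ah_{2,1}x^p,\qquad u^{a+1}h_1x^p,\qquad u^{a+1}h_1h_{2,0}h_{2,1}x^{p-1}.\]
Their filtrations are $p+2$, $p+2$, $-p$ and $4-p-p^2$. Those with $s=2p$ are $u^ax^p$ and three monomials of filtration less than $-p$. Any element of \eqref{E2} in these bidegrees has one of the listed filtrations, or is lower by $2p(p+1)$ or $4p(p+1)$.

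The exponent of $v_2$ is congruent modulo $p$ to $a-1$ if $h_{2,0}$ is present, and to $a$ otherwise. So the coefficient in Lemma \ref{defect} is
\[0,\quad -1,\quad 1,\quad -1\qquad\text{for}\qquad u^ax^p,\quad u^ah_{2,0}x^p,\quad u^ah_{2,1}x^p,\quad u^ah_{2,0}h_{2,1}x^{p-1}.\]

a) The only possible source has filtration $0$, so the differential would be a $d_p$. After multiplication by $V$ the source is a multiple of $u^ax^p$, on which $d_p$ vanishes.

b) The fourth monomial in the list is a $d_p$-boundary. The classes $u^{a+1}h_1h_{2,i}x^p$ have filtration $2$, so they cannot be hit before $E_p$. Hence $d_p$ is injective on the span of the first two monomials. It follows that multiplication by $V$ lowers the filtration of a class in $H^{2p+1}(\tA\ot Y)$, unless the product is detected by the third monomial. Only boundedly many filtrations occur. So a bounded power of $V$ makes each class either zero or detected by the third monomial. Given two classes, cancel these leading terms and repeat. Finally apply \eqref{sand}.
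\end{proof}

\section{Detecting products}

\sub{The polynomial part}
Setting $\tilde v_3,\tilde v_4,t_1,t_3$ equal to zero maps the cobar complex of $\tA_1\ot C^{[j]}$, in our range, to that of
\[\Lambda=\F_p[v_2,t_2,t_4]/(t_2^{p^2}-v_2^{p^2-1}t_2).\]
Here $t_2$ is primitive, and $dt_4=-t_2\ot t_2^{p^2}+v_2\phi(t_2^p\ot1,1\ot t_2^p)$ \cite[4.3.15]{Rav04}. In this range, therefore,
\[H(\Lambda)=E(h_{2,0},h_{2,1})\ot\F_p[v_2,x,b_{2,1}]/(v_2b_{2,1}).\]
Setting $h_{2,0}=h_{2,1}=b_{2,1}=0$ gives a map
\[\pi_0:H(\tA_1\ot C^{[j]})\to\F_p[v_2^{\pm1},x].\]
It respects the products $C^{[j]}\ot C^{[j']}\to C^{[j+j']}$. In cohomological degree $2N$, it vanishes on classes of filtration less than $f(x^N)$, and it is non-zero on classes with leading term $v_2^tx^N$.

Call a class $z\in H^{s,J}(A_r)$, $r\in\{p-2,p-1\}$, \emph{small} if $s\leq p/100$, $J\leq p^4/100$, and its weight $a$ satisfies $0\leq a\leq p/100$. Let $j=p-1$ or $p/4\le j\le 3p/4$. The $u$-adic layers of $\tA_a\ot C^{[j]}$ contribute in weights $a,a-1,\dots,1$. By Lemma \ref{vanish}, the groups $H^{s,J}$ and $H^{s-1,J}$ of this comodule are killed by a power $V^M$ of degree at most $10^{-4}p^4$.

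Hence $V^M\iota z$ is represented by $u^an$ for some cochain $n$. The class of $n$ modulo $u$ is well defined up to $v_2$-torsion. Define
\[\pi(z)=v_2^{-pM}\pi_0(n).\]
This is independent of $M$ and, by the inclusions among the $C^{[j]}$, of $j$. It vanishes when $s$ is odd.

\begin{prop}\label{detect}
a) If $z$, $z'$ and $zz'$ are small, then $\pi(zz')=\pi(z)\pi(z')$.\\
b) If $\pi(z)\neq0$, then $h_0z\neq0$.\\
c) The elements $\pi(v_1)$, $\pi(V)$, $\pi(w)$ and $\pi(b_1)$ are non-zero.
\end{prop}

\begin{proof}
a) Compute the factors with $j=\lfloor p/3\rfloor$ and the product with $2j$.

b) If $h_0z=0$, there is a class $z'\in H(A_r\ot C^{[1]})$ of weight $a+1$ which the comodule map $\partial/\partial t_1$ carries to $\iota z$. By the argument above, $V^Mz'$ is represented in $\tA_r\ot Y$ by a multiple of $u^{a+1}$, for suitable $M$. So is $V^M\iota z$, and therefore $\pi(z)=0$.

c) Clearly $\pi(v_1)=v_2$ and $\pi(V)=v_2^p$. For $w$ we may compute the Bockstein after setting $t_1=v_1=0$. Then $t_2$ is primitive, $\eta_R(v_2)=v_2+pt_2$, and $Z=v_2^{p^2}t_2^p+v_2^pt_2^{p^2}$ modulo $p$. Thus $\pi(w)=-v_2^{p^2}x$.

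For $b_1$ take $j=p-1$. Here $M$ is bounded. The class $V^Mb_1=-V^Mux$ is non-zero in \eqref{E2} and has filtration $p^2$. It is never hit, since $E_2$ has filtration at most $p+2$ for $s=1$. Among multiples of $u$ in this bidegree, the only monomial of filtration $\geq p^2$ is $uv_2^tx$. So $n$ has leading term $v_2^tx$.
\end{proof}

\sub{Passing to the sphere}
The connecting maps for $v_1^{p-1}$ and for $p$ induce derivations
\[\partial:H^{s,J}(A)\to H^{s+1,J-p+1}(A),\qquad \beta:H^{s,J}(A)\to H^{s+1,J}(A_{p-2}).\]
The composite of the two connecting maps is a map $D:H^{s,J}(A)\to H^{s+2,J-p+1}(BP_*)$, whose reduction to $A_{p-2}$ is $\beta\partial$. By the geometric boundary theorem, $\partial$ and $D$ preserve permanent cycles. We apply $\pi$ to classes of $H(BP_*)$ through their reductions.

The class $\epsilon=D(V)=\beta_{p/p-1}$ has bidegree $(2,p^2+1)$, and it reduces to $\beta(v_1h_2)=h_0h_2-v_1b_1$. By \eqref{de}, $\partial e=b_1+v_1\gamma$, and $\pi(\gamma)=0$. Therefore
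\begin{equation}\label{values}
\pi(\epsilon)\neq0,\qquad \pi(\partial e)\neq0 .
\end{equation}
For $z$ of even cohomological degree we have
\[\beta\partial(Vz)=V\beta\partial z+\epsilon z-\partial V\cdot\beta z+\beta V\cdot\partial z ,\]
and $\pi$ kills the last two terms, which are products of odd classes. Put
\[\Phi(z)=2D(Vz)D(V)-D(z)D(V^2)\in H(BP_*).\]
This has the bidegree of $\epsilon^2z$, and whenever it is small,
\begin{equation}\label{Phi}
\pi\Phi(z)=2\pi(\epsilon)^2\pi(z).
\end{equation}

\section{A differential and a permanent cycle}

We use Pstr\k{a}gowski's $MU$-synthetic spectra \cite{Pst23}, localized at $p$. The synthetic analogue $\nu$ is lax symmetric monoidal. Inverting $\tau$ recovers spectra, and reducing modulo $\tau$ gives complexes of comodules. Both operations are symmetric monoidal and preserve colimits. The $\tau$-Bockstein spectral sequence of $\nu X$ is the Adams--Novikov spectral sequence of $X$ \cite[\S9]{BHS23}. We say that the cell $\Sigma^{-s}\nu S^{qJ}$ has bidegree $(s,J)$.

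\sub{Removing $\beta_1$}
By \eqref{form}, $v_1b_0=h_0h_1$ and $v_1h_1=v_1^ph_0$ in $H(BP_*/p)$. Hence $v_1^2b_0=0$.

\begin{lemma}\label{trace}
a) There is an $H(A)$-linear map $T:H^{s,J}(A\ot Y)\to H^{s+1,J+3}(A)$ with $T(\iota z)=\pm v_1^2h_0z$, such that $\iota z=0$ implies $v_1^2z\in\operatorname{Im}T$.\\
b) If $z\in H^{s,J}(A)$, $J\leq3p^3/2$ and $\delta z=0$, then $v_1^2z$ is a permanent cycle.
\end{lemma}

\begin{proof}
a) Let $F$ be the complex $Y\to Y$ with differential $\partial/\partial t_1$. Its cohomology consists of two copies of $BP_*/p$, and it is the cone on a unit multiple of $b_0$. So $v_1^2$ extends to a map $\rho:F\to BP_*/p$ in the derived category. Let $T$ be the restriction of $\rho$ to the second copy of $Y$. The element $1$ of that copy is the image of $t_1$, so it is cohomologous in $F$ to $\pm h_0$. This gives the formula for $T\iota$. If $\iota z=0$, then the image of $z$ in $H(A\ot F)$ comes from the second copy, and we apply $\rho$.

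b) Let $\mathbb F$ be the cone on the synthetic lift $\tilde\beta_1$ of $\beta_1$, of bidegree $(2,p)$. The spectral sequence of $\nu R\ot\mathbb F$ begins with $H(A\ot F)$. By \eqref{line} and sparseness, $\delta$ is the only possible differential on the image of $z$. So that image lifts to a synthetic homotopy class. The product $v_1^2\tilde\beta_1$ in $\nu(S/p)$ vanishes modulo $\tau$, and its stem contains no classes of filtration $\geq2p$, so it is zero. Thus $v_1^2$ extends to $\mathbb F\to\nu(S/p)$. Multiplying into $\nu R$ gives a lift of $v_1^2z$.
\end{proof}

\sub{Extended powers}
Let $N$ be the $(p+1)q$-skeleton of $BP$. Its homology has basis $t_1^i$ $(i\leq p+1)$ and $t_2$.

\begin{prop}\label{toda}
Let $h\in H^{1,J}(C^{[1]})$, and let $b$ be its mod $p$ Bockstein. Let $h^{(p)}\in H^1(C^{[p]})$ be represented by the $p$-th power of a cocycle representing $h$. Then, in the Adams--Novikov spectral sequence of $N\wedge S/p$,
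\[\delta h^{(p)}\doteq v_1b^p .\]
\end{prop}

\begin{proof}
Let $L$ be the cone on $\alpha_1$. By sparseness, $h$ lifts modulo $\tau^q$. Dualizing gives a map $X\to\nu L$, where $X$ has four cells $\mathsf h,\mathsf b,\mathsf h',\mathsf b'$ of bidegrees
\[(1,J),\qquad(2,J),\qquad(2p,J+1),\qquad(2p+1,J+1).\]
The quotient $X_0$ formed by $\mathsf h$ and $\mathsf b$ is a Moore spectrum.

Let $D_p$ be the $p$-th extended power. The spectral sequence of $D_p(X)/p$ starts with a free $H(BP_*/p)$-module. Its basis consists of the monomials of degree $p$ in the four cells and the Dyer--Lashof operations on each cell. In degree $pJ$ the basis elements are $\mathsf b^p$, $\mathsf h\mathsf b^{p-1}$ and classes with $s\leq3$. Exactly one of them, $P^0\mathsf h$, has $s=1$. In degree $pJ+1$ the basis elements are monomials with one primed factor, and these have $s>2p$. Hence $\delta(P^0\mathsf h)$ lies in the span of $v_1\mathsf b^p$ and $h_0\mathsf h\mathsf b^{p-1}$, and it can be computed in $D_p(X_0)/p$.

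After inverting $\tau$, $X_0$ is a Moore spectrum with homology classes $y$ and $y_0=\beta y$, where $|y_0|=2n$ is even. The Nishida relations \cite[I.1.1]{CLM76} give
\[P^1_*Q^{n+1}y=0,\qquad P^1_*\beta Q^{n+1}y=\pm y_0^p .\]
The first two positive homotopy groups of $S/p$ are generated by $\alpha_1$ and $v_1$. The corresponding Atiyah--Hirzebruch differentials are $P^1_*$ and the Milnor operation $Q_1$. So $v_1$ on the bottom cell of $D_p(X_0)\wedge S/p$ is null. The synthetic class $v_1\mathsf b^p$ is therefore $\tau$-torsion, and its reduction is hit by a differential. There is nothing below degree $pJ$, so the only possibility is $\delta(P^0\mathsf h)\doteq v_1\mathsf b^p$.

Factor $L\to BP$ through $MU_{(p)}$. The $E_\infty$-structure of $MU$ then gives a map $D_p(\nu L)\to\nu BP$. Its source is built from cells of degree at most $p$, while $BP/N$ has cells of degree at least $p+2$. So modulo $\tau^{2q}$ the map lifts uniquely to $\nu N$, and this is enough to compare $\delta$. Modulo $\tau$ the lift is the multiplication map from the $p$-th symmetric power of $BP_*L$ to $BP_*N$, by uniqueness. It therefore carries $\mathsf b^p$ to $b^p$. It carries $P^0\mathsf h$ to the algebraic Steenrod operation $P^0h$, which is induced by the Frobenius of the cobar complex (\cite[\S11]{May70}, \cite[A1.5]{Rav04}).
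\end{proof}

\begin{prop}\label{dZ}
For every fixed $B$, the class $v_1^BV^Be\cdot\iota\delta Z\in H(A\ot Y)$ is non-zero.
\end{prop}

\begin{proof}
In the cobar complex of $C^{[1]}$, \eqref{form} gives
\[d\big(v_2^{p-1}(v_3-v_2^pt_1)\big)\equiv v_2^pt_1^{p^2}+v_1v_2^{p-2}(\zeta-v_2^p\kappa)\pmod{v_1^2}.\]
Subtract $\frac12v_1^{-p}d(v_2^{2p})$ and divide by $v_1$. The result is a cocycle $h$ with
\[h\equiv v_2^{p-2}(\zeta-v_2^p\kappa)\pmod{v_1}.\]
When $t_1=v_1=0$ it becomes $v_2^{p-1}t_2^p$. So its Bockstein $b$ has $\pi_0(b)=-v_2^{p-1}x$. Over $A$ we have
\[h^{(p)}=V^{p-2}(\iota Z-V^p\kappa^{(p)}),\]
where $\kappa^{(p)}$ is a class of bidegree $(1,p^2+p)$.

Let $Y'\subset BP_*BP/p$ be spanned by $Y$, $t_1^pY$ and $t_2Y$. This is a subcomodule containing $BP_*N/p$. It is filtered by three copies of $Y$, shifted in weight by $0,-1,0$. By \eqref{line}, $\delta\kappa^{(p)}$ maps to zero in $H(A\ot Y')$. Proposition \ref{toda} now gives
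\begin{equation}\label{key}
V^{p-2}\iota\delta Z\doteq v_1b^p\quad\text{in }H^{2p}(A\ot Y').
\end{equation}

The class $\iota\delta Z$ has weight $1$. By Lemma \ref{vanish}, some $V^B\iota\delta Z$ is represented in $\tA\ot Y$ by a cocycle $un$. The same lemma, applied to the three layers of $Y'$, shows that $H^{2p-1}(\tA_1\ot Y')$ is $v_2$-torsion in the degree concerned. So we may divide \eqref{key} by $u$: after multiplication by powers of $v_2$, we get $n\doteq b^p$ in $H(\tA_1\ot Y')$.

Now map to $\Lambda$. The comodule $Y'$ maps to the one with basis $1,t_2$, and both classes come from the basis element $1$. So they agree in $H(\Lambda)$ modulo multiples of $h_{2,0}$. Hence $\pi_0(n)\neq0$.

Among multiples of $u$ in this bidegree, $uv_2^tx^p$ is the monomial of highest filtration. As $\pi_0(n)\ne0$, it must be the leading term of $un$. The leading term of $e$ is $v_2^{p-1}h_1$. So the class in the statement, multiplied by a further power of $V$, has as its leading term the monomial of Proposition \ref{rank}a).
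\end{proof}

\begin{thm}\label{W}
There is a permanent cycle $W\in H^{4,J_W}(A)$ with $\pi(W)\neq0$, where
\[J_W=9+p^2+(p+B)(p^2+p).\]
\end{thm}

\begin{proof}
By \eqref{line}, $\iota\delta e=0$, and the source of $T$ vanishes in the relevant bidegree. So $e'=v_1^2e$ satisfies $\delta e'=0$, by Lemma \ref{trace}a).

The classes $v_1^2V\iota\delta w$ and $v_1e'\iota\delta Z$ lie in a common group $H^{2p+1,J}(A\ot Y)$, with $J\equiv3\pmod{p^2+p}$. By Propositions \ref{rank}b) and \ref{dZ}, the first becomes a scalar multiple of the second after multiplication by a bounded power of $V$. Since $(e')^2=0$, it is then killed by $e'$. Thus, for suitable $B$, the classes
\[w'=V^Bv_1^2e'w,\qquad Z'=V^Bv_1^2e'Z\]
satisfy $\iota\delta w'=0$.

By Lemma \ref{trace}a), $v_1^2\delta w'=T\theta$ for some $\theta$. The classes $v_1\theta$ and $\iota\delta Z'$ lie in a common group $H^{2p+1,J}(A\ot Y)$, with $J\equiv4\pmod{p^2+p}$. The same two propositions give $V^Bv_1\theta=\lambda V^B\iota\delta Z'$ for some $\lambda\in\F_p$. Applying $T$, we find that
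\[W'=V^Bv_1^2(v_1w'\pm\lambda h_0Z')\]
satisfies $\delta W'=0$ for one choice of sign. By Lemma \ref{trace}b), $W=\partial(v_1^2W')$ is a permanent cycle.

Collecting powers,
\[W=\partial(V^Bv_1^9ew)\pm\lambda\,\partial(V^Bv_1^8h_0eZ).\]
By the Leibniz rule, this is $\partial e\cdot V^Bv_1^9w$ plus multiples of the odd classes $v_1e$ and $h_0$. Hence $\pi(W)\neq0$, by Proposition \ref{detect} and \eqref{values}.
\end{proof}

\begin{thm}\label{family}
Let $i,t,l\geq0$ and $k\geq2$, and put
\[s=2k+4l,\qquad J=i+t(p^2+p)+k(p^2+1)+lJ_W .\]
Suppose that $J\leq p^4/100$ and $i+2k+10l\leq p/100$. Then $\pi^s_{qJ-s}$ contains an element $\xi$ of order $p$ such that $\alpha_1\xi$ is not in the image of the $J$-homomorphism.
\end{thm}

\begin{proof}
The class $z=\epsilon^{k-2}\Phi(v_1^iV^tW^l)\in H^{s,J}(BP_*)$ is small, of weight $i+2k+10l$. It is a permanent cycle. The corresponding homotopy class $\xi$ is killed by $p$, since it is a sum of multiples of classes coming from the top cell of $S/p$.

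By \eqref{Phi} and Proposition \ref{detect}, $\pi(z)\neq0$, and so $h_0z\neq0$. As $s+1<2p-1$, no differential hits $h_0z$. Thus $\alpha_1\xi$ is non-zero, of Adams--Novikov filtration $s+1>1$. At an odd prime, the non-zero elements of the image of $J$ have filtration $1$ \cite[\S5.3]{Rav04}.
\end{proof}

\section{Varying the prime}

Let $m$ tend to infinity, and put $P=(200m)^{1/5}$.

\begin{lemma}\label{equi}
As $p$ runs through the primes in $(P,2P]$, the points
\[\Big(\frac m{p-1},\ \frac m{p^2-p},\ \frac m{p^3-p}\Big)\]
become equidistributed in $(\mathbb R/\mathbb Z)^3$.
\end{lemma}

\begin{proof}
Fix a non-zero integral linear combination $g(p)$ of the coordinates. As a function of a real variable $t\asymp P$, $g(t)$ is asymptotic to a non-zero constant times $mt^{-j}$ for some $j\in\{1,2,3\}$, and the same holds for their derivatives. Put $F=P^{5-j}$. By Weyl's criterion and partial summation, it suffices to save a power of $P$ in the sums of $\exp(2\pi ig(n))$, weighted by the von Mangoldt function, over subintervals of $(P,2P]$.

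We use van der Corput's estimate \cite[Theorem 2.9]{GK91}. Suppose that $|\psi^{(r)}|\asymp F'U^{-r}$ for $1\leq r\leq15$ on a subinterval of $[U,2U]$. Then, with $Q=2^{15}-2$,
\[\sum\exp(2\pi i\psi(a))\ll (F')^{1/Q}U^{1-15/Q}+U/F' .\]
This saves a power of $P$ when $P\ll F'\ll P^4$ and $U\gg P^{1/3}$.

Apply Vaughan's identity \cite[\S13.4]{IK04} with both parameters equal to $P^{1/3}$. In the type I sums the inner phase is $a\mapsto g(ab)$, with $a\asymp U\gg P^{1/3}$, and the estimate applies with $F'=F$. In the type II sums we have $a\asymp U$ and $b\asymp P/U$, where $P^{1/3}\ll U\ll P^{2/3}$. The Cauchy--Schwarz inequality leads to the phases $a\mapsto g(ab)-g(ab')$. The diagonal $b=b'$ is a proportion $O(P^{-1/3})$ of the pairs. Off the diagonal, write the phase as $\int_{b'}^bag'(at)\,dt$. The estimate then applies with $F'=F|b-b'|U/P$, which lies in the required range. The coefficients in Vaughan's identity contribute only a factor $P^{o(1)}$.
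\end{proof}

\begin{thm}\label{primes}
Theorem D holds.
\end{thm}

\begin{proof}
For a prime $p\in(P,2P]$, define integers by taking least non-negative residues:
\[\sigma=-m\bmod(p-1),\qquad J=\frac{m+\sigma}{p-1},\qquad I=J\bmod p,\qquad K=\frac{I-J}p\bmod(p+1).\]
Then $2m=qJ-2\sigma$, and $J=I+Kp^2+T(p^2+p)$ for an integer $T$. Modulo $1$ and up to $O(1/p)$,
\[\frac\sigma p\equiv-\frac m{p-1},\qquad\frac Ip\equiv\frac m{p^2-p},\qquad\frac Kp\equiv-\frac m{p^3-p}.\]
Put $\eta=10^{-6}$. By Lemma \ref{equi} and the prime number theorem, at least $cP/\log P$ of these primes satisfy
\[4\eta<\sigma/p<5\eta,\qquad 20\eta<I/p<21\eta,\qquad 3\eta<K/p<4\eta .\]
For such a prime, let $B$ be as in Theorem \ref{W} and set
\[l=\sigma-K,\qquad k=2K-\sigma,\qquad i=I-8\sigma+7K,\qquad t=T-(p+B)l .\]
Then $0<l<2\eta p$, and $i,k>\eta p$. Since $1/6400\leq m/p^5\leq1/200$, we have $J\leq p^4/100$ and $T>10^{-4}p^2$, so $t>0$. Also $i+2k+10l=I+K<p/100$.

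These exponents give the bidegree $(2\sigma,J)$ in Theorem \ref{family}, and hence the stem $2m$. Replacing $i$ by $i-1$ gives the stem $2m-q$.
\end{proof}

\section{Consequences for exotic smooth structures}

Kervaire and Milnor \cite{KM63} showed that the map $\Theta_n=\pi_n(\Top/O)\to\pi_n(G/O)$ takes the odd-primary part of $\Theta_n$ onto that of $\operatorname{Coker}J\subset\pi_n(G/O)$. Its kernel consists of the spheres which bound parallelizable manifolds, and is zero for even $n$. So each class $\xi$ of Theorem D gives a homotopy sphere $\Sigma_p$ of order $p$ such that
\begin{equation}\label{na}
\Sigma_p\circ\alpha_1\text{ has non-zero image in }\pi_*(G/O).
\end{equation}

Any product of $cP/\log P-O(1)$ of our primes is at least $\exp(cm^{1/5})$, after adjusting $c$. A positive integer of size $O(m)$ is divisible by only boundedly many of them. We use these two facts without further comment.

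We also use the following elementary observation. Let $X$ be a complex with cells in even dimensions from $n$ to $n+q$, with a single $n$-cell and a single top cell, where $n>2q$. The first $p$-torsion in the stable stems is $\alpha_1$. Hence, $p$-locally,
\begin{equation}\label{cells}
\begin{gathered}
\text{the $(n+q-2)$-skeleton of $X$ is a wedge of spheres, and the top cell}\\
\text{is attached by $\lambda\alpha_1$ on the bottom sphere,}
\end{gathered}
\end{equation}
where $\lambda\neq0$ exactly when $P^1$ is non-zero on $H^n(X;\F_p)$. In that case \eqref{na} shows that the image of $\Sigma_p$ in $\pi_n(G/O)$ does not extend over $X$.

\sub{The inertia groups}

\begin{thm}\label{inertia}
Theorem A holds.
\end{thm}

\begin{proof}
a) Suppose that $p\nmid m$ and that $\Sigma_p\in I_c(\CP^m)$. By the Puppe sequence, $\Sigma_p:S^{2m}\to\Top/O$ factors through the suspension of $\CP^{m-1}$. It therefore extends over $X=\CP^{m+p-1}/\CP^{m-1}$. But if $y$ generates $H^2(\CP^\infty;\F_p)$, then $P^1y^m=my^{m+p-1}\neq0$. This contradicts \eqref{cells}.

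So the spheres $\Sigma_p$ with $p\nmid m$ generate a subgroup of square-free order which meets $I_c(\CP^m)=I(\CP^m)$ trivially. For $\HP^m$, use Theorem D in the stem $4m$ and $X=\HP^{m+(p-1)/2}/\HP^{m-1}$. Here $P^1$ acts by $2m$.

b) By \cite[Corollary 3.14 and Proposition 3.19]{FJ94}, there is a finite cover $N$ with two properties. Every $N\#\Sigma$ has a metric with curvature in $[-4-\epsilon,-1+\epsilon]$. Moreover, if $N\#\Sigma$ and $N\#\Sigma'$ are diffeomorphic, then $\CP^m\#\Sigma$ is concordant to $\CP^m\#(\pm\Sigma')$. Now apply a).
\end{proof}

\sub{Free $S^1$ and $S^3$ actions}

\begin{thm}\label{free}
Theorem B holds.
\end{thm}

\begin{proof}
A map $f:\CP^m\to\Top/O$ determines a smoothing of $\CP^m$. The Hopf circle bundle over this smoothing is a homotopy sphere with a free smooth $S^1$-action. Its class in $\Theta_{2m+1}$ is the composite of $f$ with the Hopf map $S^{2m+1}\to\CP^m$ (see \cite{Bru69,BQ26}). The spheres obtained in this way form a subgroup.

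Apply Theorem D with $m+1$ in place of $m$, to get spheres $\Sigma_p$ of dimension $2(m+2-p)$. Apply \eqref{cells} to $X=\CP^{m+1}/\CP^{m+1-p}$. The homotopy groups of $\Top/O$ are finite, so we may work $p$-locally. Then $\Sigma_p$ extends over the $2m$-skeleton of $X$, and so defines a map $f$. Its composite with the Hopf map is $\lambda\Sigma_p\circ\alpha_1$, where $\lambda\neq0$ if $p\nmid m+2$. By \eqref{na}, every non-zero element of the subgroup generated by these classes is very exotic.

For $S^3$, use spheres of dimension $4m+4-q$ and $X=\HP^{m+1}/\HP^{m-(p-1)/2}$. Here $\lambda\neq0$ if $p\nmid2m+3$.
\end{proof}

\sub{Circle actions in even dimensions}
The use of normal invariants in the next proof follows Schultz \cite{Sch75}.

\begin{thm}\label{semifree}
Theorem C holds.
\end{thm}

\begin{proof}
Write $n=2m$, and let $\Sigma$ be the connected sum of the spheres $\Sigma_p\in\Theta_n$ given by Theorem D. Suppose that $S^1$ acts smoothly and non-trivially on $\Sigma$. As the Euler characteristic is $2$, there is a fixed point. Let $E$ be the tangent representation there, with weights $a_1,\dots,a_m$. The number $k$ of non-zero weights satisfies $1\leq k\leq m$.

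Collapsing the complement of an invariant disc gives an equivariant map $\Sigma\to S^E$ of degree one. For each of our primes, form the associated bundles over $\CP^{p-1}$. We obtain a fibre homotopy equivalence of closed manifolds
\[S^{2p-1}\times_{S^1}\Sigma\longrightarrow S^{2p-1}\times_{S^1}S^E .\]
Its normal invariant is a map from the target to $G/O$, whose restriction to a fibre is, up to sign, the image of $\Sigma$. Subtract the pullback of its restriction to the section at infinity. This gives an extension of the image of $\Sigma$ over the Thom space of $E$ on $\CP^{p-1}$.

On the Thom class $U$ we have $P^1U=(\sum a_i^{p-1})y^{p-1}U$. By \eqref{cells}, the coefficient must vanish. That is, the number of weights prime to $p$ is divisible by $p$. If $p$ divides no non-zero weight, this says that $p\mid k$, which happens for only boundedly many of our primes. Each of the remaining primes divides some non-zero weight $a_i$, and $|a_i|$ is the order of a finite isotropy group.
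\end{proof}

\end{document}
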